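\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nL}[1]{\lVert #1\rVert_{L^2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[An elementary proof for Mirror Langevin Monte Carlo]
{An Elementary Proof of the Wasserstein Bound for Mirror Langevin Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang, Peyr\'e, Fadili and Pereyra proved that the mirror Langevin algorithm contracts toward an explicit Wasserstein ball around its target. Their argument combines a Baillon--Haddad inequality, obtained through differential forms, with a comparison to a stationary diffusion. We give a short proof that needs neither. The contraction is a triangle inequality for the norm of a Jacobian matrix. The error of one step comes from Taylor's formula along an ordinary differential equation that preserves the target. We recover the theorem under its original hypotheses and for its whole range of step sizes, with a smaller discretization constant.
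\end{abstract}

\maketitle

\noindent\textbf{Keywords.} {\small\textit{Mirror Langevin algorithm, Wasserstein contraction, measure-preserving flow, Taylor's formula.}}

\section{Introduction}

\subsection{Problem and setting}
Let $d\pi=e^{-f(x)}dx$ be a probability measure on an open convex set $\Xx\subset\R^p$. Mirror methods sample from $\pi$ in the coordinates $y=\nabla\phi(x)$, where $\phi$ is a convex function of Legendre type on $\Xx$. Two properties of such functions will be used \citep[Section~26]{Roc70}. First, $|\nabla\phi(x)|\to\infty$ when $x$ tends to a point of $\partial\Xx$. Second, $\nabla\phi$ is a bijection from $\Xx$ onto an open convex set $\Yy$, and its inverse is the gradient of the conjugate $\phi^*$. We write
\[
H=D^2\phi,\qquad \sigma=H^{1/2}.
\]

\medskip\noindent\textbf{Discrete scheme.}
The Hessian Riemannian Langevin Monte Carlo (HRLMC) algorithm of \citet{ZPFP20}, also called the mirror Langevin algorithm, is
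\begin{equation}\label{eq:scheme}
\nabla\phi(X_{k+1})=F_{h_{k+1}}(X_k,\xi_{k+1}),\qquad
F_h(x,\xi):=\nabla\phi(x)-h\nabla f(x)+\sqrt{2h}\,\sigma(x)\xi .
\end{equation}
The step sizes $h_k$ are positive. The vectors $X_0,\xi_1,\xi_2,\dots$ are independent, and each $\xi_k$ has the standard Gaussian law $\gamma$ on $\R^p$.

\medskip\noindent\textbf{Continuous flow.}
One usually reads \eqref{eq:scheme} as an Euler step of length $h$ for a diffusion. We read it instead as a quadratic polynomial in $T=\sqrt{2h}$:
\begin{equation}\label{eq:parabola}
F_h(x,\xi)=\nabla\phi(x)+T\sigma(x)\xi-\frac{T^2}{2}\nabla f(x).
\end{equation}
This is the position at time $T$ of a particle with initial velocity $\sigma\xi$ and constant acceleration $-\nabla f$. We compare it with the deterministic system
\begin{equation}\label{eq:flow}
\dot x=A(x)\xi,\qquad \dot\xi=\dv A(x)-A(x)\nabla f(x),
\end{equation}
which is divergence-free with respect to $\pi\otimes\gamma$ for every field $A$ of symmetric matrices. For $A=\sigma^{-1}$, the point $\nabla\phi(x)$ has velocity exactly $\sigma\xi$. Its acceleration is $-\nabla f$ plus a centered quadratic form in $\xi$, whose variance is easy to bound.

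\subsection{Previous work}\mbox{}

\medskip\noindent\textbf{Euclidean Langevin Monte Carlo.}
For $\phi=|x|^2/2$ and smooth, strongly convex $f$, Wasserstein bounds were obtained by \citet{DM19} and \citet{DK19}, by coupling the algorithm with the Langevin diffusion. \citet{PW26} recently showed that the asymptotic bias is of order $h$ in this setting.

\medskip\noindent\textbf{Mirror Langevin algorithms.}
The theorem reproved here is due to \citet{ZPFP20}. \citet{AC21} analyzed a different discretization, and \citet{Jia21} worked under isoperimetric assumptions. \citet{LTVW22} proved that the bias of \eqref{eq:scheme} is $O(\sqrt h)$, without assuming \eqref{A2} or \eqref{A5} below, and \citet{TCP26} extended this to stochastic gradients. These last two results are stronger than the bound of Zhang et al.\ as $h\to0$. They rest on a mean-square analysis of the diffusion and come with their own constants and step-size restrictions; they do not state the one-step inequality considered here.

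\medskip\noindent\textbf{Hamiltonian dynamics.}
It is classical that a Euclidean Langevin step is one leapfrog step of Hamiltonian Monte Carlo \citep{Nea11}. Comparisons with the exact Hamiltonian flow are used by \citet{MS17} and \citet{DE24}. The latter also discuss the standard separation of contraction from accuracy by the triangle inequality, which we follow. System \eqref{eq:flow} is known too: for $A=\sigma^{-1}$ it is the frictionless part of the Riemannian sampler of \citet[Section~3.2]{MCF15}. We are not aware of an earlier use of it in the analysis of \eqref{eq:scheme}.

\medskip\noindent\textbf{Relation to \citet{ZPFP20}.}
The original proof has two substantial parts. The first is a generalized Baillon--Haddad inequality. It is derived by constructing an auxiliary convex potential with the Poincar\'e lemma and the Stokes theorem, applying the classical inequality to it, and estimating three correction terms. The second is a comparison with the mirror Langevin diffusion. It requires well-posedness of that diffusion, invariance of $\pi$ under it, It\^o's isometry and a bound on its increments. From that proof we keep the use of a common Gaussian vector for two copies of a step, and an integration by parts showing that $\nabla f\in L^2(\pi)$.

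\subsection{Contributions}
We replace the first part by the inequality $\norm{I-h(S+K)}_2\le\norm{I-hS}_2+h\norm{K}_2$, where $S$ and $K$ are the symmetric and skew parts of a Jacobian. We replace the second by Taylor's formula along \eqref{eq:flow}, for which invariance of the target is a one-line divergence computation. No differential forms, cocoercivity or stochastic calculus remain. As by-products, the discretization constant drops by a factor of at least $7/2$, and no boundary condition on the density of $\pi$ is needed.

Section~\ref{sec:main} gives the hypotheses and the bound for a constant step size. Section~\ref{sec:proof} states and proves the general result, Theorem~\ref{thm:main}. A routine cutoff construction is in Appendix~\ref{app:cutoff}.

\medskip\noindent\textbf{Notations.}
We write $|\cdot|$ for the Euclidean norm, and $\norm{\cdot}_2$ and $\norm{\cdot}_F$ for the spectral and Frobenius norms. The identity matrix is $I$ and its columns are $e_1,\dots,e_p$. The derivative in $x$ along a vector $u$ is $\partial_u$, and $(\dv A)_i=\sum_j\partial_{e_j}A_{ij}$. For a function $u$ of $(x,\xi)$, we set $\nL{u}^2=\int|u|^2\,d(\pi\otimes\gamma)$.

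\section{Main contributions}\label{sec:main}

\subsection{Assumptions on $\phi$ and $f$}
The hypotheses are those of \citet{ZPFP20}. The functions $f$ and $\phi$ belong to $C^3(\Xx)$, and $H$ is invertible, as \eqref{A5} presupposes. Hence $\sigma$, $\sigma^{-1}$ and $\nabla\phi^*$ are $C^1$. The following hold for all $x,x'\in\Xx$, with constants $\kappa,m,\delta\ge0$ and $M>0$.

\medskip\noindent\textbf{Modified self-concordance.}
\begin{equation}\tag{A1}\label{A1}
\sqrt2\,\norm{\sigma(x)-\sigma(x')}_F\le\kappa\,|\nabla\phi(x)-\nabla\phi(x')|.
\end{equation}

\noindent\textbf{Integrability of the Hessian.}
\begin{equation}\tag{A2}\label{A2}
R:=\int\norm{H}_2\,d\pi<\infty .
\end{equation}

\noindent\textbf{Relative convexity and smoothness.}
\begin{align}
\tag{A3}\label{A3}
\langle\nabla f(x)-\nabla f(x'),\nabla\phi(x)-\nabla\phi(x')\rangle&\ge m\,|\nabla\phi(x)-\nabla\phi(x')|^2,\\
\tag{A4}\label{A4}
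|\nabla f(x)-\nabla f(x')|&\le M\,|\nabla\phi(x)-\nabla\phi(x')|.
\end{align}
By the Cauchy--Schwarz inequality, $m\le M$.

\medskip\noindent\textbf{Commutator bound.}
\begin{equation}\tag{A5}\label{A5}
\norm{H(x)^{-1}D^2f(x)-D^2f(x)H(x)^{-1}}_2\le\delta .
\end{equation}

\subsection{Wasserstein distance}\label{sec:W}
For probability measures $\mu,\mu'$ on $\Xx$, let
\[
W_{2,\phi}^2(\mu,\mu'):=\inf_{X\sim\mu,\;X'\sim\mu'}\E|\nabla\phi(X)-\nabla\phi(X')|^2 .
\]
Thus $W_{2,\phi}$ is the usual distance $W_2$ between the images of the two measures under $\nabla\phi$. Let $\mu_k$ be the law of $X_k$, let $\nu$ be the image of $\pi$ under $\nabla\phi$, and let $P_h\mu$ be the image of $\mu\otimes\gamma$ under $F_h$. Then
\begin{equation}\label{eq:dual}
W_{2,\phi}(\mu_{k+1},\pi)=W_2(P_{h_{k+1}}\mu_k,\nu).
\end{equation}
If $\Yy\ne\R^p$, the Gaussian step in \eqref{eq:scheme} can leave $\Yy$, and $X_{k+1}$ is then undefined. The right side of \eqref{eq:dual} still makes sense, and we take it as the meaning of the left side. Our proof of the one-step bound covers this case as well.

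\subsection{Statement of the main result}
The constants of \citet{ZPFP20} are
\begin{gather*}
\tk^2:=\kappa^2+\frac{\delta(4M+\delta)}{2(m+M)},\qquad
\rho(h):=\max_{a\in\{m,M\}}\sqrt{(1-ah)^2+h\tk^2},\\
\beta_1:=\kappa\sqrt R,\qquad
\beta_2:=\sqrt{MR}\,\Big(\frac{7\sqrt{2M}}{6}+\frac{\kappa}{\sqrt3}\Big).
\end{gather*}
When $\tk^2<2m$, call a step size $h$ \emph{admissible} if
\[
0<h<\min\Big(\frac{2m-\tk^2}{m^2},\frac{2M-\tk^2}{M^2}\Big).
\]
Expanding the squares shows that $h>0$ is admissible exactly when $\rho(h)<1$. We also set
\[
\beta_2':=\frac{\sqrt2}{3}M\sqrt R\le\frac27\,\beta_2 .
\]

\begin{proposition}[Constant step size]\label{prop:constant}
Let \eqref{A1}--\eqref{A5} hold with $\tk^2<2m$. If $X_0,\dots,X_k$ follow \eqref{eq:scheme} with a constant admissible step size $h$, then
\[
W_{2,\phi}(\mu_k,\pi)\le\rho(h)^k\,W_{2,\phi}(\mu_0,\pi)+\sqrt p\;\frac{\beta_1h+\beta_2'h^{3/2}}{1-\rho(h)} .
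\]
\end{proposition}

This follows by iterating Theorem~\ref{thm:main} below and summing a geometric series. As $h\to0$, the last term tends to $2\kappa\sqrt{pR}/(2m-\tk^2)$, the radius of the ball found by Zhang et al.

\subsection{Examples}
Two one-dimensional cases illustrate the two error terms. They are not used in the proof.
\begin{enumerate}
\item[1.] Let $\phi=x^2/2$ and $\mu_0=\pi=N(0,1)$, so that $\kappa=\delta=0$ and $m=M=R=1$. Then $\mu_1=N(0,1+h^2)$ and $W_2(\mu_1,\pi)=\sqrt{1+h^2}-1$. At the admissible step $h=\sqrt3$ this equals $1$, while $\beta_2'h^{3/2}<1.08$. So $\beta_2'$ is close to the best possible constant in Theorem~\ref{thm:main}.
\item[2.] Let $\phi=-\ln x$ on $(0,\infty)$, so that $\sigma=1/x$ and $\kappa=\sqrt2$. For $A=\sigma^{-1}$, system \eqref{eq:flow} is $\dot x=x\xi$, $\dot\xi=1-xf'(x)$. The point $y=-1/x$ satisfies $\dot y=\xi/x$ and $\ddot y=-f'(x)+(1-\xi^2)/x$. The last term has $L^2$ norm exactly $\beta_1$.
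\end{enumerate}

\section{Proof of the main result}\label{sec:proof}

\subsection{A general non-asymptotic error bound}
Apart from its last sentence, the following is the main theorem of \citet[Section~3]{ZPFP20}.

\begin{theorem}[Contractibility]\label{thm:main}
Let \eqref{A1}--\eqref{A5} hold with $\tk^2<2m$, and let $h=h_{k+1}$ be admissible. Then $\rho(h)<1$ and
\[
W_{2,\phi}(\mu_{k+1},\pi)\le\rho(h)\,W_{2,\phi}(\mu_k,\pi)+h\,p^{1/2}\beta_1+h^{3/2}p^{1/2}\beta_2 .
\]
The same inequality holds with $\beta_2'$ in place of $\beta_2$.
\end{theorem}

We bound separately the distance between two copies of a step and the distance by which a step moves $\pi$. Both bounds hold for every $h>0$.

\subsection{Contraction of one step}

\begin{proposition}\label{prop:contract}
Let $r:=\max(|1-mh|,|1-Mh|)$ and $\lambda:=\sqrt{(r+h\delta/2)^2+h\kappa^2}$. For every probability measure $\mu$ on $\Xx$,
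\[
W_2(P_h\mu,P_h\pi)\le\lambda\,W_{2,\phi}(\mu,\pi).
\]
\end{proposition}

\begin{proof}
The map $g=\nabla f\circ\nabla\phi^*$ has Jacobian $D^2f\,H^{-1}$. Write it as $S+K$, with $S$ symmetric and $K$ skew. Letting $x'\to x$ in \eqref{A3} and \eqref{A4} gives $mI\preceq S\preceq MI$, and \eqref{A5} says that $\norm{K}_2\le\delta/2$. Hence
\[
\norm{I-h(S+K)}_2\le\norm{I-hS}_2+h\norm{K}_2\le r+h\delta/2 .
\]
Since $\Yy$ is convex, $y\mapsto y-hg(y)$ is $(r+h\delta/2)$-Lipschitz. For $y=\nabla\phi(x)$, $y'=\nabla\phi(x')$ and $\xi\sim\gamma$, assumption \eqref{A1} now gives
\begin{align*}
\E|F_h(x,\xi)-F_h(x',\xi)|^2
&=|y-hg(y)-y'+hg(y')|^2+2h\norm{\sigma(x)-\sigma(x')}_F^2\\
&\le\lambda^2|y-y'|^2 .
\end{align*}
Integrate over a coupling of $\mu$ and $\pi$, and take the infimum.
\end{proof}

\subsection{One step from the target}
To work only with flows that exist for all time, we use the following cutoffs. They are constructed in Appendix~\ref{app:cutoff}.

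\begin{lemma}\label{lem:cutoff}
There are compactly supported $C^1$ functions $\chi_n:\Xx\to[0,1]$ with $\chi_n\to1$ pointwise and $\nL{\nabla\chi_n}\to0$. Moreover, $\nL{\nabla f}<\infty$.
\end{lemma}

\begin{proposition}\label{prop:step}
We have $W_2(P_h\pi,\nu)\le\big(\kappa h+\frac{\sqrt2}{3}Mh^{3/2}\big)\sqrt{pR}$.
\end{proposition}

\begin{proof}
Put $T=\sqrt{2h}$. On the probability space $(\Xx\times\R^p,\pi\otimes\gamma)$, consider the functions
\[
y=\nabla\phi(x),\qquad v=\sigma(x)\xi,\qquad b=\nabla f(x).
\]
Note that $\nL{v}^2=\int\Tr H\,d\pi\le pR$. For a $C^1$ field $A$ of symmetric matrices, differentiation along \eqref{eq:flow} is the operator
\[
L_A=(A\xi)\cdot\nabla_x+c\cdot\nabla_\xi,\qquad c:=\dv A-A\nabla f .
\]

\smallskip\noindent\emph{1. Taylor's formula.}
We claim that if $A$ has compact support in $\Xx$, then
\begin{equation}\label{eq:taylor}
W_2(P_h\pi,\nu)\le T\nL{L_Ay-v}+\frac{T^2}{2}\nL{L_Av+b}+\frac{MT^3}{6}\nL{L_Ay}.
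\end{equation}
The right side involves only $A$ and its first derivatives, so by mollification we may take $A$ smooth. The vector field \eqref{eq:flow} is then $C^1$. Its flow exists for all time, because $x$ moves only within the support of $A$ and $\dot\xi=c(x)$ is bounded. With $w=e^{-f(x)-|\xi|^2/2}$,
\[
\dv_x(wA\xi)+\dv_\xi(wc)=w\,c\cdot\xi-w\,c\cdot\xi=0 .
\]
By Liouville's theorem, the flow preserves $\pi\otimes\gamma$.

Write $u_t$ for a function $u$ composed with the flow at time $t$, so that $u_t$ has the same law as $u$. In particular $y_T\sim\nu$, while $F_h\sim P_h\pi$. From \eqref{eq:parabola} and the identity $\int_0^Tv_t\,dt=Tv+\int_0^T(T-t)(L_Av)_t\,dt$, we get
\[
y_T-F_h=\int_0^T(L_Ay-v)_t\,dt+\int_0^T(T-t)\big[(L_Av+b)_t+(b-b_t)\big]\,dt .
\]
By \eqref{A4}, $\nL{b-b_t}\le M\nL{y-y_t}\le Mt\nL{L_Ay}$. Taking $L^2$ norms under the integrals proves \eqref{eq:taylor}.

\smallskip\noindent\emph{2. Velocity and acceleration for $A=\sigma^{-1}$.}
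Let $B_i:=\partial_{\sigma^{-1}e_i}\sigma$. Taking the divergence of $\sigma\sigma^{-1}=I$ gives $\sigma\dv(\sigma^{-1})=-\sum_iB_ie_i$. Therefore
\[
L_{\sigma^{-1}}y=H\sigma^{-1}\xi=v,\qquad
L_{\sigma^{-1}}v=\sum_i\xi_iB_i\xi+\sigma\dv(\sigma^{-1})-b=Q-b,
\]
where $Q:=\sum_{i,j}(\xi_i\xi_j-I_{ij})B_ie_j$. Differentiating \eqref{A1} along $\sigma^{-1}e_i$ gives
\[
\sqrt2\,\norm{B_i}_F\le\kappa|H\sigma^{-1}e_i|=\kappa|\sigma e_i| .
\]
The covariance of $\xi_i\xi_j$ and $\xi_k\xi_l$ is $I_{ik}I_{jl}+I_{il}I_{jk}$. So, for each $x$,
\[
\int|Q|^2\,d\gamma=\sum_{i,j}\big(|B_ie_j|^2+\langle B_ie_j,B_je_i\rangle\big)
\le2\sum_i\norm{B_i}_F^2\le\kappa^2\Tr H .
\]
Thus $\nL{Q}\le\kappa\sqrt{pR}$.

\smallskip\noindent\emph{3. Passing to the limit.}
Apply \eqref{eq:taylor} to $A=\chi_n\sigma^{-1}$. By the product rule,
\[
L_Ay=\chi_nv,\qquad L_Av=\chi_n(Q-b)+\nabla\chi_n .
\]
By Lemma~\ref{lem:cutoff} and dominated convergence, these tend to $v$ and $Q-b$ in $L^2$. Hence
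\[
W_2(P_h\pi,\nu)\le\frac{T^2}{2}\nL{Q}+\frac{MT^3}{6}\nL{v}
\le\Big(\kappa h+\frac{\sqrt2}{3}Mh^{3/2}\Big)\sqrt{pR}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Admissibility means that $\rho(h)^2=r^2+h\tk^2<1$. Since $m\le M$, we have $\tk^2\ge\kappa^2+\delta$. In particular $r\le\sqrt{1-h\delta}\le1-h\delta/2$, and so
\[
\lambda^2=r^2+h\delta\Big(r+\frac{h\delta}{4}\Big)+h\kappa^2\le r^2+h(\delta+\kappa^2)\le\rho(h)^2 .
\]
By \eqref{eq:dual}, the triangle inequality, and Propositions~\ref{prop:contract} and~\ref{prop:step},
\begin{align*}
W_{2,\phi}(\mu_{k+1},\pi)&\le W_2(P_h\mu_k,P_h\pi)+W_2(P_h\pi,\nu)\\
&\le\rho(h)\,W_{2,\phi}(\mu_k,\pi)+h\,p^{1/2}\beta_1+h^{3/2}p^{1/2}\beta_2' .
\end{align*}
As $\beta_2'\le\beta_2$, both forms of the inequality follow.\qed

\section*{Conclusion}
The Wasserstein bound for HRLMC can be proved without the diffusion that the algorithm discretizes, and each constant then has a direct meaning. The commutator bound $\delta$ controls the skew part of the Jacobian of the drift. The term in $\beta_1$ measures the extra acceleration $Q$ of a flow that preserves $\pi$. The term in $\beta_2'$ measures the variation of $\nabla f$ along that flow.

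\appendix

\section{Proof of Lemma~\ref{lem:cutoff}}\label{app:cutoff}
Take a smooth $\eta:\R^{2p}\to[0,1]$ supported in the unit ball with $\eta(0)=1$, and set
\[
\chi_n(x):=\eta\big(x/n,\nabla\phi(x)/n\big).
\]
Then $\chi_n\to1$ pointwise. The support of $\chi_n$ lies in $\{x\in\Xx:|x|\le n,\ |\nabla\phi(x)|\le n\}$, which is compact because $|\nabla\phi|\to\infty$ at $\partial\Xx$. On this set, \eqref{A1} gives $\norm{\sigma}_2\le Cn$. Hence
\[
|\nabla\chi_n|\le\frac{C'}{n}\big(1+\norm{\sigma}_2^2\big)\le C'\big(1+C\norm{\sigma}_2\big)
\]
there, with $C,C'$ independent of $n$. The first bound shows that $\nabla\chi_n\to0$ pointwise, and the second is in $L^2(\pi)$ by \eqref{A2}. So $\nL{\nabla\chi_n}\to0$ by dominated convergence.

Differentiating \eqref{A4} gives $\norm{D^2f}_2\le M\norm{H}_2$, so $\Delta f\le pM\norm{H}_2$. Since $\dv(\chi_n^2e^{-f}\nabla f)$ has integral zero,
\[
\nL{\chi_n\nabla f}^2=\int\big(\chi_n^2\Delta f+2\chi_n\nabla f\cdot\nabla\chi_n\big)\,d\pi
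\le pMR+2\nL{\chi_n\nabla f}\nL{\nabla\chi_n}.
\]
Thus $\nL{\chi_n\nabla f}$ is bounded in $n$, and Fatou's lemma gives $\nL{\nabla f}<\infty$.\qed

\end{document}
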